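\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assu}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[An adiabatic multiplicative ergodic theorem]
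{An adiabatic multiplicative ergodic theorem with applications to slow-fast systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider linear systems with an arbitrary ergodic dependence on a fast time and an analytic dependence on a slow time. Assuming only a gap in the Lyapunov spectrum of each frozen system, we prove that the solutions grow according to the integral of the frozen Lyapunov exponents and follow the frozen Oseledets subspaces, as the rate of the slow variation tends to zero in a set of density one. No exponential dichotomy, mixing or continuity of the exponents is required. This gives a Tikhonov theorem and an averaging principle for Riccati equations with nonuniformly hyperbolic attractors. For analytic Diophantine quasiperiodic forcing, no rate has to be excluded. Examples show that exceptional rates do occur in general, that the gap cannot be allowed to close at a single point, and that analyticity cannot be replaced by smoothness.
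\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The subject of this paper is the limit as $\ep\to0$ of the linear systems
\begin{equation}\label{eq:main}
y'=A(\ep\tau,\om{\cdot}\tau)\,y\,,\qquad y\in\C^N,\quad 0\le\tau\le1/\ep\,,
\end{equation}
and of the Riccati equations that they induce. Here $\om{\cdot}\tau$ is an ergodic flow, for instance the translation flow on the hull of a Carath\'eodory map, and $t=\ep\tau$ is the slow time. The question is whether the solutions follow the attractors of the frozen, or layer, equations $y'=A(t,\om{\cdot}\tau)\,y$ when the attraction is not uniform.

Under uniform hypotheses the answer is classical: see Tikhonov~\cite{Tik} for nonlinear autonomous layers and Coppel~\cite{Cop} for slowly varying linear systems. Periodic layers of Schr\"odinger type can be treated by WKB methods, as in Fedotov and Klopp~\cite{FK}. For general nonautonomous layers, Artstein~\cite{Art} describes the slow motion by a differential inclusion which involves all the invariant measures of the layer. Longo et al.~\cite{LOS} prove that the fast motion tracks an inflated pullback attractor. In~\cite{LNOS}, which is our starting point, this is extended to precompact families of Carath\'eodory equations, by means of a compact hull of generalized ODEs on which ergodic measures are available. These results single out one frozen solution when the attractor is a continuous copy of the base.

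It is well known, however, that even quasiperiodic Riccati equations can have an attractor and a repeller which are merely measurable and which come arbitrarily close to each other (see Herman~\cite{Her}). The results above do not distinguish between the two. Nor can \eqref{eq:main} simply be regarded as a small perturbation of the layer, since without a dichotomy arbitrarily small perturbations can make the Lyapunov exponents collapse (Bochi~\cite{Boc}). The closest positive results that we know of rely on independence. Ledrappier and Young~\cite{LY} prove the stability of the exponents under independent absolutely continuous noise, Gorodetski and Kleptsyn~\cite{GK} prove a law of large numbers for products of independent, not identically distributed matrices, and Goldsheid~\cite{Gol} proves exponential growth for nonstationary Markov products.

We show that a gap in the Lyapunov spectrum is enough, whatever the ergodic flow. Let $A$ be analytic in $t$, let $\lambda_1(t)\ge\dots\ge\lambda_N(t)$ be the frozen exponents, and suppose that $\lambda_k(t)>\lambda_{k+1}(t)$ for every $t\in[0,1]$. Let $\Phi_\ep(t,s,\om)$ be the propagator of \eqref{eq:main} between the slow times $s$ and $t$. Theorems~\ref{thm:growth} and~\ref{thm:tracking} state that
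\begin{gather*}
\ep\log\big\|{\wedge^k}\Phi_\ep(t,s,\om)\big\|\longrightarrow\int_s^t(\lambda_1+\dots+\lambda_k)(r)\,dr\,,\\
\dist\big(\Phi_\ep(t,0,\om)\,Y_0\,,\,E^+(t,\om{\cdot}(t/\ep))\big)\longrightarrow0\qquad(0<t\le1)\,,
\end{gather*}
where $E^+$ is the frozen Oseledets space of the $k$ largest exponents and $Y_0$ is any $k$-dimensional space transversal to the initial complementary Oseledets space. The limits are in probability, as $\ep\to0$ in a set of density one. The main restrictions are that the layer is linear or of Riccati type and that the slow variables which enter it receive no feedback from the fast ones. Fully coupled systems are not covered.

The paper is organized as follows. Section~\ref{sec:setting} fixes the hypotheses and proves the upper bounds, which only need subadditivity. All the difficulty is in the lower bounds, because the expansion gained over one stretch of time may be cancelled over the next one. Our idea is to let the rate take complex values, so that the frozen system becomes the center of a disc of slowly varying systems. The required estimates for subharmonic functions are in Section~\ref{sec:subharmonic}. The use of subharmonicity for Lyapunov exponents goes back to Herman~\cite{Her} and Craig and Simon~\cite{CS}; see also Avila et al.~\cite{AJS}.

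In Section~\ref{sec:gluing} we prove that, in the presence of a gap, cancellations which are negligible on every short interval vanish altogether. This is a limit form of the avalanche principle of Goldstein and Schlag~\cite{GS} (see Duarte and Klein~\cite{DK} for higher dimensions). Section~\ref{sec:growth} contains the growth law. The key point is that a bounded subharmonic function has finite energy, which allows us to control all the short intervals simultaneously.

Section~\ref{sec:tracking} deals with tracking at each fixed slow time and with its application to slow-fast systems, where the differential inclusion is replaced by a single averaged equation. In Section~\ref{sec:qp} we remove the exceptional rates for analytic Diophantine forcing with any number of frequencies. The examples of Section~\ref{sec:examples} show the role of each hypothesis.

We close this introduction with some notation. The open disc of center $z$ and radius $\rho$ is $\D(z,\rho)$. The singular values of an invertible matrix $B$ are $\sigma_1(B)\ge\sigma_2(B)\ge\cdots$, and
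\[
\ell_i(B):=\log\|{\wedge^i}B\|=\log\big(\sigma_1(B)\cdots\sigma_i(B)\big)\,,\qquad \ell_0:=0\,.
\]
Thus
\begin{equation}\label{eq:ratio}
\log\frac{\sigma_1(\wedge^kB)}{\sigma_2(\wedge^kB)}=2\,\ell_k(B)-\ell_{k-1}(B)-\ell_{k+1}(B)\,.
\end{equation}
We write $v(B)$ for a line on which $B$ attains its norm; it is unique if $\sigma_1(B)>\sigma_2(B)$. The distance between two lines is the sine of their angle, and a $k$-dimensional space $Y$ is identified with the line $\wedge^kY$. For the standard facts on subharmonic and plurisubharmonic functions we refer to~\cite{Hor,Ran}.

\section{Slowly varying linear systems over an ergodic flow}\label{sec:setting}
The following hypotheses are in force unless otherwise stated.

\begin{assu}\label{asu:1}
(i) $(\tau,\om)\mapsto\om{\cdot}\tau$ is a measurable, measure preserving and ergodic flow on a probability space $(\Omega,\PP)$. The expectation is denoted by $\EE$.

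(ii) $V\subset\C$ is a convex open neighbourhood of $[0,1]$. The map $A\colon V\times\Omega\to\C^{N\times N}$ is holomorphic in the first variable and measurable in the second one, and it has an integrable $m$-bound: $\|A(x,\om)\|\le m(\om)$ with $\bar m:=\EE\, m<\infty$.
\end{assu}

This covers a layer which depends analytically on several slow variables governed by an analytic equation $\dot x=f(x)$, since we can compose with the solution $x(t)$.

For a continuous path $q\colon[a,b]\to V$, let $U_q(b,a,\om)$ be the propagator of $y'=A(q(\tau),\om{\cdot}\tau)\,y$ from $a$ to $b$. We write $U_x$ if $q\equiv x$, and $\Phi_\ep(t,s,\om):=U_q(t/\ep,s/\ep,\om)$ for $q(\tau)=\ep\tau$. On an invariant set of full measure, the propagators depend continuously on $q$, and holomorphically on any parameter on which $q$ depends holomorphically. They satisfy the chain rule and
\begin{gather}
U_q(b+r,a+r,\om)=U_{q(\cdot+r)}(b,a,\om{\cdot}r)\,,\label{eq:shift}\\
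\log\big\|U_q(b,a,\om)^{\pm1}\big\|\le\int_a^bm(\om{\cdot}\tau)\,d\tau\,.\label{eq:gronwall}
\end{gather}
The sums of the frozen Lyapunov exponents are
\[
\Lambda_i(x)=\lambda_1(x)+\dots+\lambda_i(x):=\lim_{T\to\infty}\frac1T\,\EE\,\ell_i(U_x(T,0,\cdot))\,,\qquad x\in V.
\]
By subadditivity the limit is an infimum, and it is decreasing along $T=2^n$. Hence $\Lambda_i$ is subharmonic, and $|\Lambda_i|\le N\bar m$. It need not be continuous. By the Furstenberg--Kesten theorem, for each $x$ and almost every $\om$,
\begin{equation}\label{eq:FK}
\lim_{\tau\to\infty}\frac1\tau\,\ell_i(U_x(\tau,0,\om))=\lim_{\tau\to\infty}\frac1\tau\,\ell_i(U_x(0,-\tau,\om))=\Lambda_i(x)\,.
\end{equation}
We fix $k\in\{1,\dots,N-1\}$ and call
\[
G_k:=\lambda_k-\lambda_{k+1}=2\Lambda_k-\Lambda_{k-1}-\Lambda_{k+1}
\]
the \emph{gap}. If $G_k(x)>0$, the Oseledets theorem (see~\cite{Arn,Rue}) gives for almost every $\om$ a splitting $\C^N=E^+(x,\om)\oplus E^-(x,\om)$, associated with the $k$ largest and the $N-k$ smallest exponents, and as $\tau\to\infty$,
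\begin{equation}\label{eq:oseledets}
v\big({\wedge^k}U_x(\tau,0,\om)\big)\to E^-(x,\om)^\perp,\qquad v\big({\wedge^k}U_x(0,-\tau,\om)^*\big)\to E^+(x,\om)\,.
\end{equation}

\begin{defn}\label{def:most}
Let $X_\ep(\om)$ be measurable in $(\ep,\om)$. We say that $X_\ep\to0$ \emph{for most rates} if
\[
\lim_{\ep_0\to0}\int_1^2\PP\big(|X_{\beta\ep_0}|>\eta\big)\,d\beta=0\qquad\text{for every }\eta>0\,.
\]
\end{defn}

Equivalently, $X_\ep\to0$ in probability as $\ep\to0$ in a set $\mathcal R$ with $|\mathcal R\cap(0,\ep)|/\ep\to1$. To build $\mathcal R$, remove from each dyadic interval the rates at which $\EE\min(1,|X_\ep|)$ exceeds the square root of its mean over that interval.

\begin{lem}\label{lem:upper}
There is a set of full measure of points $\om$ with the following properties, for all $i$. In {\rm(i)} and {\rm(ii)}, $-L\le a\le b\le L$, and the terms $o(L)$ as $L\to\infty$ are uniform in $a$, $b$ and $q$.
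\begin{itemize}
\item[(i)] $\int_a^bm(\om{\cdot}\tau)\,d\tau=\bar m\,(b-a)+o(L)$.
\item[(ii)] Given $x\in V$ and $\kappa>0$ there is $\rho>0$, independent of $\om$, such that
\[
\ell_i(U_q(b,a,\om))\le(\Lambda_i(x)+\kappa)(b-a)+o(L)
\]
for all the continuous paths $q\colon[a,b]\to\D(x,\rho)$.
\item[(iii)] For every continuous path $p\colon[s,t]\to V$,
\[
\limsup_{\ep\to0}\ \ep\,\ell_i\big(U_{p(\ep\,\cdot)}(t/\ep,s/\ep,\om)\big)\le\int_s^t\Lambda_i(p(r))\,dr\,.
\]
\end{itemize}
\end{lem}
\begin{proof}
For an integer $T\ge1$ and a disc $B\subset V$ with rational center and radius, let $F(\om)$ be the supremum of $\ell_i(U_q(T,0,\om))$ over the continuous paths in $B$. These countably many functions are measurable by separability, and integrable by \eqref{eq:gronwall}. We take $\om$ such that Birkhoff's theorem holds in both time directions for all of them and for $m$. This gives (i).

Given $x$ and $\kappa$, choose first $T$ large and then $B\ni x$ small so that $\EE F\le(\Lambda_i(x)+\kappa)\,T$; this is possible by dominated convergence. If $b-a<T$, then (ii) follows from (i) and \eqref{eq:gronwall}. Otherwise, we cut $[a,b]$ at the points of $a+r+T\Z$, use subadditivity and average over $r\in[0,T)$:
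\[
\ell_i(U_q(b,a,\om))\le\frac1T\int_a^{b-T}F(\om{\cdot}\tau)\,d\tau+N\Big(\int_a^{a+T}+\int_{b-T}^b\Big)m(\om{\cdot}\tau)\,d\tau\,.
\]
This proves (ii).

For (iii), let $g>\Lambda_i\circ p$ be continuous. By (ii), every $r\in[s,t]$ has a neighbourhood such that, on each of its subintervals, the upper limit is at most $g(r)$ times the length. Adding over arbitrarily fine partitions subordinate to such neighbourhoods, we get the bound $\int_s^tg$. Since $\Lambda_i\circ p$ is upper semicontinuous, we can let $g$ decrease to it.
\end{proof}

\section{Subharmonic functions along the real line}\label{sec:subharmonic}
The parameters will be made complex, but the conclusions are needed at real values. The three lemmas of this section serve to return to the real line.

\begin{lem}\label{lem:riesz}
Let $R\ge8$ and let $f\ge0$ be superharmonic on $\D(0,R)$, with $f(0)<\infty$. Then
\[
\big\|(f-7f(0))^+\big\|_{L^2[-2,2]}\le\frac{6f(0)}{\log R}\qquad\text{and}\qquad\|f\|_{L^2[-2,2]}\le17f(0)\,.
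\]
\end{lem}
\begin{proof}
By the Riesz theorem, $f=h+\int g(\cdot,\zeta)\,d\mu(\zeta)$, where $h\ge0$ is harmonic, $\mu\ge0$ and $g(z,\zeta)=\log\big(|R^2-z\bar\zeta|/(R\,|z-\zeta|)\big)$. The sum of $h$ and the integral over $|\zeta|\ge4$ is nonnegative and harmonic on $\D(0,4)$. By Harnack's inequality, it is at most $3f(0)$ on $[-2,2]$. For $|\zeta|<4$ we have
\[
g(0,\zeta)\ge\tfrac13\log R\,,\qquad g(z,\zeta)\le\tfrac43\log R+\log^+|z-\zeta|^{-1}.
\]
Therefore $\mu(\D(0,4))\le3f(0)/\log R$, and on $[-2,2]$,
\[
f(z)\le7f(0)+\int_{\D(0,4)}\log^+|z-\zeta|^{-1}\,d\mu(\zeta)\,.
\]
The integrand has norm at most $2$ in $L^2(\R)$. Both estimates follow from Minkowski's inequality.
\end{proof}

For a subharmonic function $u$ we put $\osc_u(\alpha,\rho):=\sup_{\D(\alpha,\rho)}u-u(\alpha)$.

\begin{lem}\label{lem:energy}
Let $u$ be subharmonic on an open set $W\subset\C$, with $|u|\le K$, and let $I\subset W$ be a compact real interval. There are $\rho_0,C>0$, which only depend on $W$, $I$ and $K$, such that:
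\begin{itemize}
\item[(i)] $\displaystyle\lim_{h\to0^+}\frac1h\int_{\alpha-h}^{\alpha+h}|u(r)-u(\alpha)|\,dr=0$ for every $\alpha\in I$;
\item[(ii)] $\displaystyle\int_0^{\rho_0}\!\!\int_I\osc_u(\alpha,\rho)^2\,d\alpha\,\frac{d\rho}{\rho^2}\le C$;
\item[(iii)] $\int_I\osc_u(\alpha,\rho)^2\,d\alpha\le C\rho$ for $\rho\le\rho_0/2$, and for every $h\in\R$,
\[
\int_{I\cap(I-h)}|u(\alpha+h)-u(\alpha)|^2\,d\alpha\le C\,|h|\,.
\]
\end{itemize}
\end{lem}
\begin{proof}
(i) Apply Lemma~\ref{lem:riesz} with $R=8$ to $f(z)=\sup_{\D(\alpha,4h)}u-u(\alpha+hz/2)$. By upper semicontinuity, $f(0)\to0$ as $h\to0$.

(ii) Take $\rho_0$ such that the closed $3\rho_0$-neighbourhood of $I$ lies in $W$, and let $\mu$ be the Riesz measure of $u$ restricted to the open $2\rho_0$-neighbourhood $W'$. Jensen's formula gives $\int\log^+(\rho_0/|z-\zeta|)\,d\mu(\zeta)\le2K$ for $z\in W'$. This bounds the mass and the energy of $\mu$:
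\begin{equation}\label{eq:energy}
\iint\big(1+\log^+|\zeta-\zeta'|^{-1}\big)\,d\mu(\zeta)\,d\mu(\zeta')\le C\,.
\end{equation}
The function $u-\int\log|\cdot-\zeta|\,d\mu(\zeta)$ is harmonic on $W'$ and its $L^1$ norm is at most $C$, so that its gradient is at most $C$ on the $\rho_0$-neighbourhood of $I$. Hence, for $\alpha\in I$ and $\rho\le\rho_0$,
\begin{equation}\label{eq:osc}
\osc_u(\alpha,\rho)\le C\rho+\int\log\Big(1+\frac\rho{|\alpha-\zeta|}\Big)\,d\mu(\zeta)\,.
\end{equation}
Given $\zeta\ne\zeta'$, let $a\le b$ be the two numbers $|\alpha-\zeta|$ and $|\alpha-\zeta'|$. Since $\log(1+x)\le4x^{1/4}$ and $b\ge|\zeta-\zeta'|/2$,
\[
\int_0^\infty\log\Big(1+\frac\rho a\Big)\log\Big(1+\frac\rho b\Big)\frac{d\rho}{\rho^2}\le\frac C{a^{1/4}\,b^{3/4}}\le\frac C{a^{1/4}\max(a,|\zeta-\zeta'|/2)^{3/4}}\,.
\]
The last expression decreases with $a$, and $a\ge\min(|\alpha-\operatorname{Re}\zeta|,|\alpha-\operatorname{Re}\zeta'|)$. So its integral over $\alpha\in I$ is at most $C(1+\log^+|\zeta-\zeta'|^{-1})$. It remains to square \eqref{eq:osc}, integrate and use \eqref{eq:energy}.

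(iii) The first bound follows from (ii), because $\osc_u$ increases with $\rho$. The second one is trivial unless $|h|$ is small, and then it follows from $|u(\alpha+h)-u(\alpha)|\le\osc_u(\alpha,2|h|)+\osc_u(\alpha+h,2|h|)$.
\end{proof}

\begin{lem}\label{lem:compact}
Every uniformly bounded sequence $\{u_j\}$ of plurisubharmonic functions on an open set $\mathcal V\subset\C^2$ has a subsequence which converges to a plurisubharmonic function $u$ almost everywhere in $\mathcal V$, and also almost everywhere in $\mathcal V\cap\R^2$. Along this subsequence, $\limsup u_j\le u$ at every point.
\end{lem}
\begin{proof}
By the standard compactness theorem, a subsequence converges in $L^1_{loc}$ and almost everywhere to a plurisubharmonic $u$. Let $u^\rho$ denote the mean of $u$ over bidiscs of radius $\rho$. Then $u_j\le u_j^\rho$, $u_j^\rho\to u^\rho$ locally uniformly, and $u^\rho\downarrow u$ as $\rho\to0$. This gives the last assertion. Let $S\subset\mathcal V\cap\R^2$ be a compact rectangle. Averaging in one variable at a time and applying Lemma~\ref{lem:energy}\,(iii) at each step, we get $\|u_j^\rho-u_j\|_{L^2(S)}\le C\sqrt\rho$ uniformly in $j$, and the same for $u$. Thus $u_j\to u$ in $L^2(S)$, and a further subsequence converges almost everywhere in $\mathcal V\cap\R^2$.
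\end{proof}

\section{From local to global growth}\label{sec:gluing}
This section is deterministic. We begin with two elementary inequalities, of the kind on which the avalanche principle and the Oseledets theorem are based.

\begin{lem}\label{lem:matrices}
For invertible matrices $P$, $B$ and $Q$,
\begin{itemize}
\item[(i)] $\displaystyle\Big|\,\|QBP\|-\frac{\|QB\|\,\|BP\|}{\|B\|}\,\Big|\le3\,\|Q\|\,\sigma_2(B)\,\|P\|$;
\item[(ii)] $\displaystyle\dist(v(B),v(QB))\le\frac{\|Q\|\,\|B\|}{\|QB\|}\,\frac{\sigma_2(B)}{\sigma_1(B)}\le\|Q\|\,\|Q^{-1}\|\,\frac{\sigma_2(B)}{\sigma_1(B)}$.
\end{itemize}
\end{lem}
\begin{proof}
(i) There is a matrix $B_1$ of rank one with $\|B_1\|=\|B\|$ and $\|B-B_1\|=\sigma_2(B)$. It satisfies $\|QB_1P\|=\|QB_1\|\,\|B_1P\|/\|B\|$. Replacing $B_1$ by $B$ in each of these three norms produces an error of at most $\|Q\|\,\sigma_2(B)\,\|P\|$.

(ii) If $e\in v(QB)$ and $e'\perp v(B)$ are unit vectors, then $\|QB\|\,|\langle e,e'\rangle|\le|QBe'|\le\|Q\|\,\sigma_2(B)$.
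\end{proof}

In the next result the gap is not assumed to be bounded away from zero.

\begin{prop}\label{prop:gluing}
Let $J$ be a compact interval, let $\ep_j\to0$, and let $U_j(t,s)$, for $s\le t$ in $J$, be invertible matrices with $U_j(t,s)\,U_j(s,r)=U_j(t,r)$. Suppose that the limits $w_i(s,t)=\lim_j\ep_j\,\ell_i(U_j(t,s))$ exist for $i=k-1,k,k+1$, and that there are bounded measurable functions $L_i$ on $J$ such that:
\begin{itemize}
\item[(a)] $w_i(s,t)\le\int_s^tL_i$;
\item[(b)] the deficit $D(s,t):=\int_s^tL_k-w_k(s,t)$ is $o(t-s)$ as $t-s\to0$, uniformly on $J$;
\item[(c)] $G:=2L_k-L_{k-1}-L_{k+1}$ is positive everywhere on $J$, and every point of $J$ is a Lebesgue point of $G$.
\end{itemize}
Then $D\equiv0$.
\end{prop}
\begin{proof}
Put $\Gamma(s,t)=\int_s^tG$. For $r\le s\le t$, define the cancellation
\[
d(r,s,t):=w_k(r,s)+w_k(s,t)-w_k(r,t)=D(r,t)-D(r,s)-D(s,t)\,.
\]
By subadditivity and (a), $0\le d(r,s,t)\le D(r,t)$, and $D$ increases with the interval. Let $p\le r\le s\le t$, and apply Lemma~\ref{lem:matrices}\,(i) to the $k$-th exterior powers of $U_j(r,p)$, $U_j(s,r)$ and $U_j(t,s)$. By \eqref{eq:ratio} and (a), the middle matrix satisfies $\lim\ep_j\log(\sigma_1/\sigma_2)\ge\Gamma(r,s)-2D(r,s)$. If this number exceeds $d(p,r,s)+d(r,s,t)$, the error in the lemma is exponentially smaller than the main term, and then $w_k(p,t)=w_k(p,s)+w_k(r,t)-w_k(r,s)$. In other words,
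\begin{equation}\label{eq:rigid}
d(p,r,s)+d(r,s,t)<\Gamma(r,s)-2D(r,s)\quad\Longrightarrow\quad d(p,s,t)=d(r,s,t)\,.
\end{equation}

Let us call a compact interval $I\subset J$ \emph{bad} if $D(I)>\Gamma(I)/10$. We claim that every interval $I$ with $D(I)>0$ contains arbitrarily short bad intervals. Suppose that it does not. Divide $I$ by points $t_0<\dots<t_n$ into pieces with the same value $\gamma$ of $\Gamma$. Since $G>0$, the mesh tends to $0$ as $n\to\infty$. So, for large $n$, we have $D(t_{i-1},t_{i+1})\le\gamma/5$ for $0<i<n$. Then
\[
d(t_0,t_i,t_{i+1})=d(t_{i-1},t_i,t_{i+1})\le\gamma/5\qquad(0<i<n)\,.
\]
Indeed, this is trivial for $i=1$, and the inductive step is \eqref{eq:rigid} for the points $t_0,t_i,t_{i+1},t_{i+2}$, because $2\gamma/5<\gamma-2\gamma/5$. The equality can be written as
\[
D(t_0,t_{i+1})-D(t_0,t_i)=D(t_{i-1},t_{i+1})-D(t_{i-1},t_i)\,.
\]
Adding over $i$ we obtain $D(I)\le\sum_{0<i<n}D(t_{i-1},t_{i+1})$. By (b), this sum tends to $0$ as $n\to\infty$. This contradiction proves the claim.

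A bad interval has positive deficit. Hence, if $D\not\equiv0$, there is a nested sequence of bad intervals $I_n$ which shrinks to a point $r$. By (c), $\Gamma(I_n)/|I_n|\to G(r)>0$, whereas $D(I_n)/|I_n|\to0$ by (b). This is incompatible with $D(I_n)>\Gamma(I_n)/10$.
\end{proof}

\section{The adiabatic theorem for the Lyapunov exponents}\label{sec:growth}
We embed \eqref{eq:main} in a family with two complex parameters, the initial value $c$ of the slow variable and a factor $\beta$ in its rate. Given $\om$ and a sequence $\ep_j\to0$, put
\[
w_i^j(s,t;c,\beta):=\ep_j\,\ell_i\big(U_q(t/\ep_j,s/\ep_j,\om)\big)\,,\qquad q(\tau)=c+\beta\ep_j\tau\,.
\]
For fixed $s<t$, this is a plurisubharmonic function of $(c,\beta)$ on
\[
\mathcal V_{s,t}:=\{(c,\beta)\in\C^2\mid c+\beta s\in V,\ c+\beta t\in V\}\,.
\]
For $(c,\beta)$ in the real rectangle $S:=[-1,0]\times[1,2]$, the slow variable $c+\beta r$ runs through $[0,1]$ when $r$ runs through $J_{c,\beta}:=[-c/\beta,(1-c)/\beta]\subset[0,2]$. The following local result does not require any gap.

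\begin{prop}\label{prop:local}
For almost every $\om$, each sequence $\ep_j\to0$ has a subsequence with the following property. For almost every $(c,\beta)\in S$ and all $i$, the functions $w_i^j(s,t;c,\beta)$ converge, uniformly for $s\le t$ in $J_{c,\beta}$, to a continuous function $w_i(s,t;c,\beta)$, and
\[
0\le\int_s^t\Lambda_i(c+\beta r)\,dr-w_i(s,t;c,\beta)=o(t-s)\qquad\text{as }t-s\to0\,,
\]
uniformly on compact subsets of the interior of $J_{c,\beta}$.
\end{prop}
\begin{proof}
By Fubini's theorem, almost every $\om$ satisfies Lemma~\ref{lem:upper} and satisfies \eqref{eq:FK} for almost every $x\in[0,1]$. Fix such an $\om$.

For fixed $s<t$ the functions $w_i^j$ are uniformly bounded, by \eqref{eq:gronwall} and Lemma~\ref{lem:upper}\,(i). By a diagonal process we pass to a subsequence for which Lemma~\ref{lem:compact} holds on $\mathcal V_{s,t}$, with a plurisubharmonic limit $w_i(s,t;\cdot,\cdot)$, for all $i$ and all dyadic rationals $0\le s<t\le3$. Moving $s$ or $t$ by $h$ changes $w_i^j$ by at most $N\bar m|h|+o(1)$. So, for almost every $(c,\beta)\in S$, the convergence extends to all $s\le t$ in $J_{c,\beta}$, it is uniform, and the limit is Lipschitz. Let $D(s,t;c,\beta)$ be the difference in the statement. It is nonnegative by Lemma~\ref{lem:upper}\,(iii).

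Let $h=2^{-n}$ be small, $s\in h\Z\cap[0,2]$ and $t=s+2h$. For $\alpha\in[0,1]$, consider the superharmonic function
\[
f_\alpha(\beta):=\sup_{\D(\alpha,16h)}\Lambda_i-\frac1{2h}\,w_i(s,t;\alpha-\beta s,\beta)\,,\qquad|\beta|<8\,.
\]
We check that $f_\alpha\ge0$. The parameters for which the segment $c+\beta\,[s,t]$ lies in $\D(\alpha,16h)$ form an open set, which contains the points $(\alpha-\beta s,\beta)$. By Lemma~\ref{lem:upper}\,(iii), $w_i\le2h\sup_{\D(\alpha,16h)}\Lambda_i$ almost everywhere on this set, and hence everywhere on it by the submean inequality.

For $\beta=0$ the system is frozen. Subadditivity gives
\[
w_i^j(s,t;\alpha,0)\ge w_i^j(0,t;\alpha,0)-w_i^j(0,s;\alpha,0)\,,
\]
and the right-hand side tends to $2h\Lambda_i(\alpha)$ for almost every $\alpha$. By the last assertion of Lemma~\ref{lem:compact}, $f_\alpha(0)\le\osc_{\Lambda_i}(\alpha,16h)$ for these $\alpha$.

Define $\Delta_{h,s}(c,\beta):=D(s,t;c,\beta)/(2h)$ if $[s,t]\subset J_{c,\beta}$, and $\Delta_{h,s}(c,\beta):=0$ otherwise. In the first case $\alpha=c+\beta s$ lies in $[0,1]$ and $0\le\Delta_{h,s}(c,\beta)\le f_\alpha(\beta)$. Changing the variable $c$ to $\alpha$ and applying Lemma~\ref{lem:riesz}, we get
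\[
\iint_S\Delta_{h,s}^2\,dc\,d\beta\le17^2\int_0^1\osc_{\Lambda_i}(\alpha,16h)^2\,d\alpha\,.
\]
For each $h$ there are at most $3/h$ values of $s$, and $\int_{16h}^{32h}\rho^{-2}d\rho=1/(32h)$. Therefore Lemma~\ref{lem:energy}\,(ii) yields
\[
\sum_h\sum_s\iint_S\Delta_{h,s}^2\,dc\,d\beta\le C\int_0^{\rho_0}\!\!\int_0^1\osc_{\Lambda_i}(\alpha,\rho)^2\,d\alpha\,\frac{d\rho}{\rho^2}<\infty\,.
\]
In particular, $\max_s\Delta_{h,s}(c,\beta)\to0$ as $h\to0$ for almost every $(c,\beta)\in S$. Finally, $D$ increases with the interval, and every subinterval of $[0,2]$ with length in $(h/2,h]$ is contained in one of the intervals $[s,s+2h]$. The latter lies in $J_{c,\beta}$ if the former is at distance at least $2h$ from the endpoints. The assertion follows.
\end{proof}

We can now prove the first of our two main theorems.

\begin{thm}\label{thm:growth}
Under Assumption~{\rm\ref{asu:1}}, suppose that $\lambda_k(t)>\lambda_{k+1}(t)$ for every $t\in(0,1)$. Then, for most rates,
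\[
R_\ep(\om):=\sup_{0\le s\le t\le1}\Big|\,\ep\log\big\|{\wedge^k}\Phi_\ep(t,s,\om)\big\|-\int_s^t\Lambda_k(r)\,dr\Big|\longrightarrow0\,.
\]
\end{thm}
\begin{proof}
Fix a sequence $\ep_j\to0$, and let $R^j(c,\beta,\om)$ be the supremum over $s\le t$ in $J_{c,\beta}$ of $\big|w_k^j(s,t;c,\beta)-\int_s^t\Lambda_k(c+\beta r)\,dr\big|$. Take $\om$, a subsequence and $(c,\beta)$ as in Proposition~\ref{prop:local}. On each compact interval in the interior of $J_{c,\beta}$, Proposition~\ref{prop:gluing} applies with $L_i(r)=\Lambda_i(c+\beta r)$; condition (c) holds by the hypothesis and Lemma~\ref{lem:energy}\,(i). Thus the deficit vanishes there, and by continuity on the whole of $J_{c,\beta}$. That is, $R^j(c,\beta,\om)\to0$ along the subsequence.

The same argument applies to any subsequence of $\{\ep_j\}$. Hence the whole sequence $R^j(\cdot,\cdot,\om)$ tends to $0$ in measure on $S$ for almost every $\om$, and so $R^j\to0$ in measure on $S\times\Omega$. By \eqref{eq:shift},
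\[
\beta\,R^j(c,\beta,\om)=R_{\beta\ep_j}\big(\om{\cdot}(-c/(\beta\ep_j))\big)\,.
\]
Since $\PP$ is invariant, we conclude that $\int_1^2\PP(R_{\beta\ep_j}>\eta)\,d\beta\to0$ for all $\eta>0$.
\end{proof}

\begin{cor}\label{cor:spectrum}
Suppose that the multiplicities of the frozen exponents are constant, that is, each $G_k$ is either positive on $(0,1)$ or identically zero there. Then, for all $i$ and $t\in[0,1]$, $\ep\log\sigma_i(\Phi_\ep(t,0,\om))\to\int_0^t\lambda_i$ for most rates.
\end{cor}
\begin{proof}
We have $\ep\,\ell_k(\Phi_\ep(t,0,\om))\to\int_0^t\Lambda_k$ if $G_k>0$, if $k=0$, and also if $k=N$, by Lemma~\ref{lem:upper}\,(iii) applied to the scalar coefficients $\pm\tr A$. Let $k<k'$ be consecutive indices of these types. The sum of the numbers $\ep\log\sigma_i$, $k<i\le k'$, tends to $(k'-k)\int_0^t\lambda_{k+1}$. The largest one is at most $\int_0^t\lambda_{k+1}+o(1)$, by Lemma~\ref{lem:upper}\,(iii) for $\ell_{k+1}$. So all of them tend to this value.
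\end{proof}

\section{Tracking of the Oseledets subspaces}\label{sec:tracking}
Theorem~\ref{thm:growth} gives no information on fast time intervals of length $o(1/\ep)$, and these determine the position of a solution at a prescribed slow time $t_0\in[0,1]$. So we first control all the intermediate scales around $t_0$. For the path $q(\tau)=t_0+\ep\tau$, put
\[
B^+_\ep(\tau,\om):=U_q(\tau,0,\om)\,,\qquad B^-_\ep(\tau,\om):=U_q(0,-\tau,\om)^*.
\]

\begin{lem}\label{lem:scales}
Let $\kappa,\eta\in(0,1)$ and $\tau_n:=(1+\kappa)^n$. There are $T,\delta>0$ such that, for every $\ep_0>0$, the following holds with $\ep=\beta\ep_0$ outside a subset of $\Omega\times[1,2]$ of measure at most $\eta$:
\begin{equation}\label{eq:scales}
\ell_k\big(B_\ep^\pm(\tau_n,\om)\big)\ge(\Lambda_k(t_0)-14\kappa)\,\tau_n\qquad\text{whenever }\ T\le\tau_n\le\delta/\ep\,.
\end{equation}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:upper}\,(ii) and \eqref{eq:FK}, there are $\rho,T>0$ and a set $\Omega_1$ with $\PP(\Omega_1)\ge1-\eta/2$ such that, for $\om\in\Omega_1$, $\tau\ge T$ and complex $|\ep|<\rho/\tau$,
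\[
\ell_k(B^\pm_\ep(\tau,\om))\le(\Lambda_k(t_0)+\kappa)\,\tau\,,\qquad\ell_k(B^\pm_0(\tau,\om))\ge(\Lambda_k(t_0)-\kappa)\,\tau\,.
\]
Let $\delta\le\rho/8$, $\om\in\Omega_1$ and $T\le\tau_n\le\delta/\ep_0$. For either sign, the function
\[
f(\beta):=\Lambda_k(t_0)+\kappa-\ell_k\big(B^\pm_{\beta\ep_0}(\tau_n,\om)\big)/\tau_n
\]
is nonnegative and superharmonic on the disc of radius $r_n:=\rho/(\ep_0\tau_n)\ge\rho/\delta$, and $f(0)\le2\kappa$. If the inequality in \eqref{eq:scales} fails at $\beta$, then $f(\beta)>7f(0)+\kappa$. By Lemma~\ref{lem:riesz} and Chebyshev's inequality, such $\beta\in[1,2]$ form a set of measure at most $144/\log^2r_n$. The sum over $n$ and both signs is at most
\[
288\sum_{i\ge0}\big(\log(\rho/\delta)+i\log(1+\kappa)\big)^{-2},
\]
which is less than $\eta/2$ for small $\delta$.
\end{proof}

The second main theorem is the nonuniform counterpart of Tikhonov's theorem.

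\begin{thm}\label{thm:tracking}
Under Assumption~{\rm\ref{asu:1}}, suppose that $\lambda_k(t)>\lambda_{k+1}(t)$ for every $t\in[0,1]$. Let $Y_0(\om)$ be a measurable family of $k$-dimensional spaces with $Y_0(\om)\cap E^-(0,\om)=\{0\}$ almost surely, and put $Y_\ep(t,\om):=\Phi_\ep(t,0,\om)\,Y_0(\om)$. Then, for each $t\in(0,1]$,
\[
\dist\big(Y_\ep(t,\om),E^+(t,\om{\cdot}(t/\ep))\big)\longrightarrow0\qquad\text{for most rates.}
\]
\end{thm}
\begin{proof}
We write $\ep=\beta\ep_0$, and probabilities refer to $\Omega\times[1,2]$. Let $M:=\wedge^k\Phi_\ep(t,0,\om)$. We first prove that, in probability as $\ep_0\to0$,
\begin{equation}\label{eq:directions}
\dist\big(v(M),E^-(0,\om)^\perp\big)\to0\,,\qquad\dist\big(v(M^*),E^+(t,\om{\cdot}(t/\ep))\big)\to0\,.
\end{equation}

For the first limit take $t_0=0$, $\gamma:=G_k(t_0)$, and $\kappa\in(0,1)$ such that $(30+2N(\bar m+1))\,\kappa\le\gamma/2$. Fix $\eta>0$ and take $T$ and $\delta$ from Lemma~\ref{lem:scales}. We may decrease $\delta$ and increase $T$. So we assume that $\delta<t$, that $\sum_{\tau_n\ge T}e^{-\gamma\tau_n/2}<\eta$ and, by Lemma~\ref{lem:upper} and \eqref{eq:oseledets}, that the following holds with probability at least $1-2\eta$. For $T\le\tau_n\le\delta/\ep$ we have \eqref{eq:scales} and
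\[
\ell_{k\pm1}(B_\ep^+(\tau_n,\om))\le(\Lambda_{k\pm1}(t_0)+\kappa)\,\tau_n\,,\qquad\int_{\tau_n}^{\tau_{n+1}}m(\om{\cdot}\tau)\,d\tau\le(\bar m+1)\,\kappa\,\tau_n\,;
\]
and for $\tau\ge T$ the line $v(\wedge^kB_0^+(\tau,\om))$ is unique and within $\eta$ of $E^-(0,\om)^\perp$.

Let $M_n:=\wedge^kB_\ep^+(\tau_n,\om)$, and let $n_0$ and $n_1$ be the first and last indices with $T\le\tau_n\le\delta/\ep$. On the event just described, \eqref{eq:ratio} gives
\[
\sigma_2(M_n)/\sigma_1(M_n)\le e^{-(\gamma-30\kappa)\tau_n}\qquad(n_0\le n\le n_1)\,.
\]
By Lemma~\ref{lem:matrices}\,(ii) and \eqref{eq:gronwall}, $\dist(v(M_n),v(M_{n+1}))\le e^{-\gamma\tau_n/2}$ for $n_0\le n<n_1$. Hence $\dist(v(M_{n_0}),v(M_{n_1}))<\eta$. The index $n_0$ is fixed, so that $v(M_{n_0})\to v(\wedge^kB_0^+(\tau_{n_0},\om))$ as $\ep\to0$. At the other end, $\tau_{n_1}\ge\delta/(2\ep)$ and $M=QM_{n_1}$ with $Q=\wedge^k\Phi_\ep(t,\ep\tau_{n_1},\om)$. The first inequality of Lemma~\ref{lem:matrices}\,(ii) gives
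\[
\dist(v(M_{n_1}),v(M))\le\exp\big((3R_\ep-\gamma\delta/4)/\ep\big)\,,
\]
which tends to $0$ in probability by Theorem~\ref{thm:growth}. Since $\eta$ is arbitrary, the first limit in \eqref{eq:directions} is proved.

For the second one, take $t_0=t$ and $\om'=\om{\cdot}(t/\ep)$. By \eqref{eq:shift}, $M^*=\wedge^kB_\ep^-(t/\ep,\om')$, and the map $(\om,\beta)\mapsto(\om',\beta)$ preserves the measure. The same argument applies to $B^-_\ep(\cdot,\om')$, with $m$ integrated over negative times and with the second limit in \eqref{eq:oseledets}.

To conclude, let $\xi$ and $e$ be unit vectors in $\wedge^kY_0(\om)$ and $v(M)$. Then
\[
\big|M\xi-\langle\xi,e\rangle Me\big|\le\sigma_2(M)\,,
\]
and $Me$ is a vector of length $\sigma_1(M)$ in $v(M^*)$. By transversality, $\wedge^kY_0$ is not orthogonal to $\wedge^k(E^-(0,\om)^\perp)$. So, by \eqref{eq:directions}, $|\langle\xi,e\rangle|$ converges in probability to a positive random variable. Moreover, $\sigma_2(M)/\sigma_1(M)\to0$ in probability, by \eqref{eq:ratio}, Theorem~\ref{thm:growth} and Lemma~\ref{lem:upper}\,(iii), because $\int_0^tG_k>0$. Thus $\dist(Y_\ep(t,\om),v(M^*))\to0$, and the second limit in \eqref{eq:directions} gives the result.
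\end{proof}

\subsection{Application to slow-fast systems of ODEs}
Write $A$ in blocks according to $\C^k\times\C^{N-k}$. The graph of a matrix $y$ is transported by \eqref{eq:main} exactly when
\[
y'=A_{21}+A_{22}\,y-y\,A_{11}-y\,A_{12}\,y\,.
\]
Thus $Y_\ep$ is the solution of a slowly varying Riccati equation, continued through its poles on the Grassmannian. The global attractor of the layer is the whole Grassmannian, so that tracking of global attractors gives no information here. The layer also has invariant measures other than the one carried by $E^+$, such as the one carried by $E^-$ when $N=2$. The next result shows that only the first one affects the slow variables driven by $Y_\ep$.

\begin{cor}\label{cor:averaging}
In the setting of Theorem~{\rm\ref{thm:tracking}}, let $f(t,z,Y,\om)\in\R^n$ be bounded, measurable and uniformly Lipschitz in $(z,Y)$. Let $z_\ep$ and $\bar z$ be the solutions, with the same value $z_0\in\R^n$ at $t=0$, of
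\[
\dot z=f\big(t,z,Y_\ep(t,\om),\om{\cdot}(t/\ep)\big)\qquad\text{and}\qquad\dot z=\int_\Omega f\big(t,z,E^+(t,\om),\om\big)\,d\PP(\om)\,.
\]
Then $\sup_{[0,1]}|z_\ep-\bar z|\to0$ for most rates.
\end{cor}
\begin{proof}
For every $\phi\in L^1([0,1]\times\Omega)$,
\begin{equation}\label{eq:average}
\EE\sup_{0\le t\le1}\Big|\int_0^t\big(\phi(s,\om{\cdot}(s/\ep))-\EE\,\phi(s,\cdot)\big)\,ds\Big|\to0\qquad\text{as }\ep\to0\,.
\end{equation}
Indeed, Birkhoff's theorem gives this for the product of the indicator of an interval and a bounded function of $\om$. Such products span a dense subspace, and the left-hand side is a seminorm bounded by $2\|\phi\|_{L^1}$. We take $\phi(s,\om)=f(s,\bar z(s),E^+(s,\om),\om)$. By Gronwall's lemma, $\sup|z_\ep-\bar z|$ is bounded by a constant times the sum of the supremum in \eqref{eq:average} and
\[
\int_0^1\dist\big(Y_\ep(s,\om),E^+(s,\om{\cdot}(s/\ep))\big)\,ds\,.
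\]
This integral tends to $0$ for most rates, by Theorem~\ref{thm:tracking} and dominated convergence.
\end{proof}

\begin{exmpl}
Let $p\in L^1(\Omega)$, let $L(x)$ be the Lyapunov exponent of $-u''+p(\om{\cdot}\tau)\,u=x\,u$, and let $x(t)$ be real analytic on $[0,1]$, with $L(x(t))>0$ for all $t$. The transfer matrix of $-u''+p(\om{\cdot}\tau)\,u=x(\ep\tau)\,u$ over $[0,1/\ep]$ then has norm $\exp\big(\ep^{-1}(\int_0^1L(x(t))\,dt+o(1))\big)$ for most rates. The path $x(t)$ is allowed to lie in the spectrum, where there is no exponential dichotomy.
\end{exmpl}

\begin{rmk}
The proofs of Theorems~\ref{thm:growth} and~\ref{thm:tracking} only use the properties of the propagators listed in Section~\ref{sec:setting}, and an additive constant in \eqref{eq:gronwall} is harmless. Hence they also apply to the generalized ODEs of~\cite{LNOS} with equicontinuous $m$-bounds and bounded $l$-bounds, when the parametric b-measure is linear in $y$ and holomorphic in $x$. One takes as $\Omega$ the compact hull, with any of its ergodic measures.
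\end{rmk}

\section{Quasiperiodic forcing}\label{sec:qp}
In this section the following conditions are added.

\begin{assu}\label{asu:2}
$\Omega=\T^p$, $\PP$ is the Haar measure and $\om{\cdot}\tau=\om+\tau\theta$, where $|\langle j,\theta\rangle|\ge c_0|j|^{-\nu}$ for some $c_0,\nu>0$ and all $j\in\Z^p\setminus\{0\}$. The map $A$ is bounded and holomorphic on the product of $V$ and a complex neighbourhood of $\T^p$.
\end{assu}

We adapt the scheme of Bourgain and Goldstein~\cite{BG} and Goldstein and Schlag~\cite{GS}, a deviation estimate followed by an induction on scales. The additional difficulty is that the translation in time also moves the slow variable. Fix a compact real interval $I\subset V$ with $[0,1]$ in its interior. For an interval $K=[a,a+n]$ with $\ep K\subset I$, put $X_i(K):=\ell_i(\Phi_\ep(\ep a+\ep n,\ep a,\cdot))$.

\begin{lem}\label{lem:variance}
There are $b\in(0,1)$ and $C>0$, independent of $\ep$ and $K$, such that $\Var X_i(K)\le Cn^{2-b}$ for every such interval $K$ of length $n\ge1$.
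\end{lem}
\begin{proof}
We may assume that $n$ is large. Since $\ep\sqrt n\le|I|/\sqrt n$, the function
\[
u(z,\om):=\frac1n\,\ell_i(U_q(n,0,\om))\,,\qquad q(\tau)=\ep\,(a+\sqrt n\,z+\tau)\,,
\]
is defined for $|z|<3$ and $\om$ in a fixed complex neighbourhood of $\T^p$. It is plurisubharmonic and bounded by a constant, and $n\,u(0,\cdot)$ has the law of $X_i(K)$. By \eqref{eq:shift} and \eqref{eq:gronwall},
\begin{equation}\label{eq:almostinv}
|u(z+\tau/\sqrt n,\om{\cdot}\tau)-u(z,\om)|\le C\tau/n\qquad(0\le z\le1,\ 0\le\tau\le\sqrt n)\,.
\end{equation}
Let $\|\cdot\|_2$ be the norm of $L^2([0,1]\times\T^p)$. Lemma~\ref{lem:energy}\,(iii) in the variable $z$, together with \eqref{eq:almostinv}, gives
\[
\|u(z,\om{\cdot}\tau)-u(z,\om)\|_2^2\le Cn^{-1/4}\qquad(0\le\tau\le n^{1/4})\,.
\]
The same lemma in each angular variable gives $\|u(z,\om+h)-u(z,\om)\|_2^2\le C|h|$.

Orbit segments of length $L$ are $CL^{-b_0}$-dense in $\T^p$ for some $b_0\in(0,1)$. In fact, by its Fourier series and the Diophantine condition, a smooth bump of radius $r$ and mean $1$ has average $1+O(r^{-C}L^{-1})$ along such a segment. Consequently, with $b=b_0/4$,
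\[
\|u(z,\om+h)-u(z,\om)\|_2^2\le Cn^{-b}\qquad\text{for all }h\in\T^p.
\]
Integration in $h$ gives $\int_0^1\Var u(z,\cdot)\,dz\le Cn^{-b}$. Finally, \eqref{eq:almostinv} shows that $u(z,\om{\cdot}(\sqrt nz))=u(0,\om)+O(n^{-1/2})$ for $z\in[0,1]$, so that $\Var u(0,\cdot)\le Cn^{-b}$.
\end{proof}

\begin{lem}\label{lem:multiscale}
Let $t_0\in[0,1]$ with $G_k(t_0)>0$, and let $\kappa>0$. There are $\delta,T,C>0$ such that
\[
\PP\big(X_k(K)<(\Lambda_k(t_0)-\kappa)\,n\big)\le Cn^{-b}
\]
for all $\ep>0$ and all the intervals $K$ of length $n\ge T$ with $\ep K\subset[t_0-\delta,t_0+\delta]$.
\end{lem}
\begin{proof}
Write $X=X_k$, $\Lambda=\Lambda_k(t_0)$ and $\gamma=G_k(t_0)$. It suffices to prove the assertion with $31\kappa$ in place of $\kappa$, for $\kappa\le\gamma/100$. The functions $F$ in the proof of Lemma~\ref{lem:upper} are now continuous, and the flow is uniquely ergodic. Hence there are $\rho$ and $T$ such that
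\begin{equation}\label{eq:unifupper}
X_i(K)\le(\Lambda_i(t_0)+\kappa)\,|K|\qquad\text{for all $i$ and $\om$,}
\end{equation}
whenever $|K|\ge T$ and $K$ is \emph{admissible}, meaning that $\ep K\subset(t_0-\rho,t_0+\rho)\subset I$.

For adjacent intervals put $d(K,K'):=X(K)+X(K')-X(K\cup K')\ge0$. For $n=2^jT$, let $L_n$ be the infimum of $\EE X(K)/n$ over all $\ep$ and all admissible $K$ of length $n$. Let $e_n$ be the supremum of $\EE\,d(K,K')/n$ over all $\ep$ and all adjacent intervals of length $n$ with admissible union. Clearly,
\begin{equation}\label{eq:Ln}
L_{2n}\ge L_n-e_n/2\,.
\end{equation}
The constants below do not depend on $T$ or $\rho$. So we fix $T$ as large as they require, and then decrease $\rho$ until $L_T,L_{2T}\ge\Lambda-\kappa$. This is possible by continuity, because $\Lambda$ is the infimum of the frozen averages. By \eqref{eq:unifupper}, $e_T\le4\kappa$.

We prove by induction that $L_n\ge\Lambda-6\kappa$ for all $n=2^jT$. Assume this up to the length $2n$. Let $K_1,\dots,K_4$ be consecutive intervals of length $n$ with admissible union. By Lemma~\ref{lem:variance}, outside a set of probability $Cn^{-b}$ we have $X(K)\ge(\Lambda-7\kappa)|K|$ for the four intervals and for the three unions $K_i\cup K_{i+1}$. Then, by \eqref{eq:unifupper} and \eqref{eq:ratio}, $d(K_i,K_{i+1})\le16\kappa n$, and the $k$-th exterior power of the propagator over each $K_i$ satisfies $\log(\sigma_1/\sigma_2)\ge(\gamma-16\kappa)\,n$. Since $\gamma>48\kappa$ and $T$ is large, two applications of Lemma~\ref{lem:matrices}\,(i) give
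\[
d(K_1\cup K_2,K_3)\le d(K_2,K_3)+1\,,\quad d(K_1\cup K_2,K_3\cup K_4)\le d(K_1\cup K_2,K_3)+1\,.
\]
On the exceptional set the cancellation is at most $Cn$. Therefore $e_{2n}\le e_n/2+Cn^{-b}$. Adding this inequality and those of the previous steps,
\[
e_T+e_{2T}+\dots+e_{2n}\le2e_T+CT^{-b}\le10\kappa\,.
\]
By \eqref{eq:Ln}, $L_{4n}\ge\Lambda-6\kappa$, and the induction is complete.

Now let $\delta=\rho/10$ and let $K$ be as in the statement. Extend it to the right to an admissible interval $K'$ of length $n'=2^jT\in[2n,4n)$. Outside a set of probability $Cn^{-b}$ we have $X(K')\ge(\Lambda-7\kappa)\,n'$. By subadditivity and \eqref{eq:unifupper},
\[
X(K)\ge X(K')-(\Lambda+\kappa)(n'-n)\ge(\Lambda-31\kappa)\,n\,.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:qp}
Under Assumption~{\rm\ref{asu:2}}, the limits in Theorems~{\rm\ref{thm:growth}} and~{\rm\ref{thm:tracking}} and in Corollaries~{\rm\ref{cor:spectrum}} and~{\rm\ref{cor:averaging}} hold in probability as $\ep\to0$, with no exceptional rates.
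\end{thm}
\begin{proof}
Let $\ep_j\to0$. The functions $\ep_j\,\ell_i(\Phi_{\ep_j}(t,s,\om))$ are uniformly Lipschitz in $(s,t)$. Along a subsequence, their expectations converge uniformly to functions $w_i(s,t)$. By Lemma~\ref{lem:variance}, along a further subsequence the functions themselves converge to $w_i$ almost surely, first for rational $s,t$ and then uniformly. We have $w_i(s,t)\le\int_s^t\Lambda_i$ by Lemma~\ref{lem:upper}\,(iii). Given $\kappa>0$, Lemma~\ref{lem:multiscale} and the upper semicontinuity of $\Lambda_k$ show that each $t_0\in(0,1)$ has a neighbourhood on which
\[
\int_s^t\Lambda_k-w_k(s,t)\le2\kappa\,(t-s)\,.
\]
By compactness and Lemma~\ref{lem:energy}\,(i), Proposition~\ref{prop:gluing} applies on every compact subinterval of $(0,1)$. Thus $w_k(s,t)=\int_s^t\Lambda_k$, and $R_\ep\to0$ in probability.

Adding the bounds of Lemma~\ref{lem:multiscale} over the lengths $\tau_n\ge T$, we see that for small $\delta$ the probability that \eqref{eq:scales} fails is at most $CT^{-b}$, for every $\ep$. This and the convergence of $R_\ep$ were the only points where the remaining proofs used the average in $\beta$. Hence those proofs are valid with $\beta=1$.
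\end{proof}

\section{Examples}\label{sec:examples}
In the examples $N=2$, $k=1$, and $A$ is real for real $t$ and has trace zero. We write $H=\operatorname{diag}(1,-1)$.

\begin{exmpl}[The gap cannot close at one point]
For $A(t)=(t-1/2)H$ we have $\lambda_1(t)=|t-1/2|$, so that $\int_0^1\lambda_1=1/4$. However, $\Phi_\ep(1,0)$ is the identity for every $\ep$.
\end{exmpl}

\begin{exmpl}[Exceptional rates occur]
We use the mechanism by which Lyapunov exponents of Schr\"odinger equations can be discontinuous in the energy, found by Johnson~\cite{Joh}; see also Gan and Kr\"uger~\cite{GKr}. For a measurable $\chi\colon\Omega\to[0,1]$, let
\[
A(t,\om)=\begin{pmatrix}-t&1\\ \chi(\om)-t^2&t\end{pmatrix},
\]
whose Riccati equation is $y'=-(y-\ep\tau)^2+\chi(\om{\cdot}\tau)$. The change of variables with matrix $\big(\begin{smallmatrix}1&0\\ t&1\end{smallmatrix}\big)$ takes every frozen system to $u''=\chi\,u$, and it takes \eqref{eq:main} to
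\begin{equation}\label{eq:hill}
u''=(\chi(\om{\cdot}\tau)-\ep)\,u\,.
\end{equation}
The solution of $y'=\chi-y^2$ with $y(0)=1$ stays in $[0,1]$, and the time average of $y^2$ tends to $\EE\chi$. Since $y\ge y^2$, the constant exponent $\lambda_1$ is at least $\EE\chi$.

We define step functions $W_n$, on intervals of length $|W_n|$, starting from $W_0\equiv1$ on $[0,1)$. Given $W_{n-1}$, choose $\ep_n\le\min(|W_{n-1}|^{-2},8^{-n})$, and let $K_n$ be the least even integer with $K_n|W_{n-1}|\ge2^{n+1}\pi/\sqrt{\ep_n}$. The function $W_n$ consists of $K_n$ copies of $W_{n-1}$ followed by the value $0$ on an interval of length $p_n\in[0,\pi/\sqrt{\ep_n}]$. The propagator of $u''=-\ep_nu$ over the time $\pi/\sqrt{\ep_n}$ is $-\mathrm{Id}$. By the intermediate value theorem, we can choose $p_n$ so that the propagator of $u''=(W_n-\ep_n)\,u$ has trace zero. Its square is then $-\mathrm{Id}$. Note that $\ep_n|W_n|\to0$, and that the mean of $W_n$ is at least $\prod_{j\ge1}(1-2^{-j-1})\ge1/2$.

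Let $W$ be the limit of the $W_n$, extended by zero to negative times. For each $n$, it is a concatenation of pairs of copies of $W_n$ and of intervals where it vanishes. The propagators of $u''=-\ep_nu$ form a group bounded by $\ep_n^{-1/2}$. Hence the propagator of $u''=(W-\ep_n)\,u$ over any interval has norm at most $\ep_n^{-1/2}e^{4|W_n|}$.

Let $\Omega$ be the hull of $W$ in the weak$^*$ topology of $L^\infty(\R)$, and put $\chi(\om)=\limsup_jj\int_0^{1/j}\om$. Averaging along $[0,|W_n|]$ and taking an ergodic component, we find an ergodic measure with $\EE\chi\ge1/2$. The propagators depend continuously on $\om$, so that the last bound holds for \eqref{eq:hill} with $\ep=\ep_n$ and every $\om$. Thus $\lambda_1\ge1/2$, and yet
\[
\sup_{\om\in\Omega}\ \ep_n\log\|\Phi_{\ep_n}(1,0,\om)\|\longrightarrow0\,.
\]
\end{exmpl}

The last example shows that Theorem~\ref{thm:growth} is false in the smooth class.

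\begin{prop}\label{prop:smooth}
There are an ergodic flow and a measurable map $A(t,\om)$, of class $C^\infty$ in $t$ and bounded together with each of its $t$-derivatives, such that $\lambda_1=-\lambda_2$ is a positive constant and, for a sequence $\ep_n\to0$,
\[
\ep\,\EE\log\|\Phi_\ep(1,0,\cdot)\|\le\lambda_1-1/45\qquad\text{for all }\ep\in[\ep_n,2\ep_n]\,.
\]
\end{prop}
\begin{proof}
We choose inductively, for $n\ge1$, a period $P_n$ with $1/P_n\in\Z$, a function $\phi_n$ and lengths $a_n$, $L_n$. The \emph{transition intervals} of level $n$ are centered at the multiples of $P_n/2$ and have radius $2^{-n}P_n/1000$. We take $P_n$ so small that the set $Z_n$ of points of $[0,1]$ within $2^{n+6}P_n$ of $\{0,1\}$ or of a transition interval of lower level has measure at most $1/100$. The function $\phi_n\colon\R\to[0,1]$ is smooth and $P_n$-periodic; outside the transition intervals of level $n$ it equals $1$ on $[0,P_n/2]$ and $0$ on $[P_n/2,P_n]$. With $L_0=1$, we take
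\[
a_n\ge\max\big(L_{n-1},2^n\|\phi_n\|_{C^n}\big)\,,\qquad2^{n+5}a_n\le L_n\le2^{n+6}a_n\,,\qquad\ep_n:=\frac{P_n}{10\,a_n}\,,
\]
in such a way that the numbers $1/L_n$, $n\ge1$, are rationally independent.

The flow which adds $\tau$ to each coordinate of $\Omega=\prod_{n\ge1}\R/L_n\Z$ is ergodic for the Haar measure. A \emph{pause} of level $n$ is a time interval during which the coordinate $\om_n$ runs through $[0,3a_n)$. Let $s_n(\om_n)$ be equal to $\pi/(2a_n)$ on $[0,a_n)$, to $-\pi/(2a_n)$ on $[2a_n,3a_n)$, and to $0$ elsewhere. Let $\chi(\om)=0$ if $\om_n\in[0,3a_n)$ for some $n$, and $\chi(\om)=1$ otherwise. Define
\[
A(t,\om):=\chi(\om)\,H+\sum_{n\ge1}\phi_n(t)\,s_n(\om_n)\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The choice of $a_n$ gives the stated regularity. The function $s_n$ has a primitive $S_n$ which vanishes outside $[0,3a_n)$, and almost surely each bounded time interval meets pauses of finitely many levels. So, for fixed $t$, the rotation of angle $\sum_n\phi_n(t)\,S_n$ takes the frozen system to $y'=\chi Hy$. Hence $\lambda_1=\EE\chi\ge29/32$. Also, since the symmetric part of $A$ is $\chi H$,
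\begin{equation}\label{eq:symmetric}
\log\|U_q(b,a,\om)\|\le\int_a^b\chi(\om{\cdot}\tau)\,d\tau\qquad\text{for every real path }q\,.
\end{equation}

Fix $\ep\in[\ep_n,2\ep_n]$, so that $P_n/10\le\ep a_n\le P_n/5$. Divide the fast time axis into cells of length $L_n$, concentric with the pauses of level $n$. A cell with center $\tau$ is \emph{reversing} if it meets no pause of higher level and $\ep\tau$ is a point of $[0,1]\setminus Z_n$ within $P_n/40$ of $(\Z+1/2)P_n$. These points form a set of measure at least $1/20-1/100=1/25$. Given $\om_n$, a cell meets a pause of higher level with probability at most $\sum_{j>n}4a_j/L_j\le1/8$. Since the centers form a lattice with a uniformly distributed offset, the expected number of reversing cells is at least $1/(30\,\ep L_n)$. All of them lie in $[0,1/\ep]$.

On a reversing cell the functions $\phi_j(\ep\tau)$, $j<n$, are constant, so that the lower levels are removed by a rotation as before. Moreover, $\phi_n(\ep\tau)=1$ on the first third of the central pause and $\phi_n(\ep\tau)=0$ on the last third. Thus this pause produces the rotation $R$ of angle $\pi/2$. Up to rotations, the propagator over the cell is $e^{h'H}R\,e^{hH}$, where $h$ and $h'$ are the integrals of $\chi$ before and after the pause. Its norm is $e^{|h-h'|}$. Each of the two sides has length at least $0.47\,L_n$, and the lower levels occupy a fraction at most $\sum_j6a_j/L_j\le3/16$ of it. Hence $h,h'\ge L_n/3$, and the cell improves the bound \eqref{eq:symmetric} by $2\min(h,h')\ge2L_n/3$. By subadditivity,
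\[
\EE\log\|\Phi_\ep(1,0,\cdot)\|\le\frac{\EE\chi}\ep-\frac1{30\,\ep L_n}\cdot\frac{2L_n}3=\frac1\ep\Big(\lambda_1-\frac1{45}\Big)\,.\qedhere
\]
\end{proof}

\end{document}
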